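\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\ff{{\mathbb F}}
\def\zz{{\mathbb Z}}
\def\Tr{\operatorname{Tr}}
\newcommand{\case}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title[Invariable generation with an element of prime order]{Invariable generation of finite simple groups by two elements, one of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonabelian finite simple group other than $\Omega_8^+(2)$ is generated invariably by an element of prime order and an element whose order has at most two prime divisors. Outside the alternating groups, the second element can be chosen to have prime power order, with exactly five exceptions.
\end{abstract}

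\maketitle

\section{Introduction}

Two elements or subgroups of a finite group $G$ {\it generate $G$ invariably} if no proper subgroup of $G$ contains a conjugate of each. Guralnick, Shareshian and Woodroofe proved in \cite{GSW1} that a finite simple group always has a Sylow subgroup and a cyclic subgroup with this property. We show, using the Classification, that one element of prime order can do the work of the Sylow subgroup, and that the order of the cyclic subgroup can be restricted at the same time.

\begin{theorem} \label{main1}
Every nonabelian finite simple group other than $\Omega_8^+(2)$ is generated invariably by an element of prime order and an element whose order has at most two prime divisors. No element of prime order generates $\Omega_8^+(2)$ invariably with a second element.
\end{theorem}

Call two elements a {\it good pair} if they generate invariably, one of them has prime order, and the other has prime power order. Our second result shows that ``two prime divisors'' cannot be improved to ``one'' in Theorem~\ref{main1}, and determines where it can be outside the alternating groups.

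\begin{theorem} \label{main2}
A nonabelian finite simple group that is not alternating has a good pair if and only if it is not one of
$$
M_{12},\quad Sp_6(2),\quad Sp_6(4),\quad \Omega_7(3),\quad \Omega_8^+(2).
$$
\end{theorem}

Theorem~\ref{main1} implies \cite[Theorem 1.1]{GSW1}, once one notes that a Sylow $3$-subgroup and an element of order seven generate $\Omega_8^+(2)$ invariably (see \cite{Atlas}).

Invariable generation of simple groups by two elements of unrestricted orders is due to Guralnick and Malle \cite{GM2} and to Kantor, Lubotzky and Shalev \cite{KLS}. One cannot ask that both elements have prime order. This fails for infinitely many alternating groups (see \cite{DGHP,SW}), and it was shown recently in \cite{GSW3} that it fails for infinitely many of the groups $Sp_{2k}(2)$, contrary to a conjecture in \cite{DGHP}. It is also noted in \cite{GSW3} that no two elements of prime power order generate $\Omega_8^+(2)$ invariably. In the positive direction, results like Theorem~\ref{main2} for most groups of Lie type are announced without proof in \cite{GSW1,GSW3}. The group $A_n$ has a good pair for $5 \leq n \leq 10^{15}$ by \cite{GSW2}, and for a set of $n$ of density one by \cite{Ter}. We do not prove that it has one for all $n$.

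The sporadic groups require no new work. By \cite[Proposition 1.4]{GSW1}, all of them have good pairs except $M_{12}$, which has none but is generated invariably by elements of orders eleven and ten. Both theorems therefore follow from the next three propositions.

\begin{proposition} \label{alternating}
For $n \geq 5$, the group $A_n$ is generated invariably by a cycle of prime length and an element whose order has at most two prime divisors. If $n \geq 4000$, these two primes can be taken to be $2$ and $3$.
\end{proposition}

\begin{proposition} \label{Lietype}
A simple group of Lie type has a good pair if it is not isomorphic with an alternating group, $Sp_6(2)$, $Sp_6(4)$, $\Omega_7(3)$ or $\Omega_8^+(2)$. (We include the Tits group.)
\end{proposition}

\begin{proposition} \label{small}
The groups $Sp_6(2)$, $Sp_6(4)$ and $\Omega_7(3)$ have no good pairs, but are generated invariably by elements of orders $(7,12)$, $(13,15)$ and $(13,14)$, respectively. No element of prime order generates $\Omega_8^+(2)$ invariably with a second element.
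\end{proposition}

As in \cite{DGHP,GM2,GSW1,KLS}, one of our two elements in a group of Lie type usually has order divisible by a Zsigmondy prime. In symplectic and orthogonal groups we pair it with a unipotent element having a Jordan block of multiplicity one. In characteristic at least five this unipotent element has prime order, so its partner may have large prime power order. In characteristics two and three the partner must have prime order, and we use instead that a power of the unipotent element has a very large fixed space.

The three propositions are proved in Sections \ref{sec.alt}, \ref{sec.Lie} and \ref{sec.small}. Section~\ref{sec.final} describes what remains open.

\section{Alternating groups} \label{sec.alt}

Our first lemma is the argument of \cite[Proposition 2.1]{GSW1}.

\begin{lemma} \label{jordan}
Let $r$ be a prime with $\frac n2<r\leq n-3$. If every cycle of $y \in A_n$ has length greater than $n-r$, then $y$ and an $r$-cycle generate $A_n$ invariably.
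\end{lemma}

\begin{proof}
Let $x$ be any $r$-cycle. Each cycle of $y$ meets the support of $x$, so $\langle x,y\rangle$ is transitive. It is primitive because $r>\frac n2$, and hence is $A_n$ by Jordan's theorem \cite[Theorem 3.3E]{DM}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alternating}]
For $n=5,6,7$ take elements of orders $(5,3)$, $(5,4)$ and $(7,5)$. For $n \geq 8$ let $r$ be the largest prime not exceeding $n-3$. Then $r>\frac n2$ by Bertrand's Postulate, and it suffices to find $y$ as in Lemma~\ref{jordan}.

Assume first that $n<4000$. Set $n'=n$ if $n$ is odd and $n'=\frac n2$ otherwise. Write $n'$ as a product of powers of distinct primes, and let $d$ be the product of the two largest factors (or $d=n'$ if there is only one). A product $y$ of $\frac nd$ disjoint $d$-cycles is even, so we need only show that $d>n-r$. This is clear if $d=n'$, so assume that there are at least three factors and that $d \leq n-r$.

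Consecutive primes below $9551$ differ by at most $34$, so $d \leq 36$. The second largest factor is then at most $5$, whence $n' \leq 12 d$ and $n \leq 864$. Consecutive primes up to $887$ differ by at most $18$, so in fact $d \leq 20$. This forces $n' \in \{30,60\}$ and $n \in \{60,120\}$. In both cases $n-r=7<d$, a contradiction.

Now assume that $n \geq 4000$. By \cite{Dusart}, for $X \geq 3275$ there is a prime in $(X,X+X/(2\log^2X)]$. Taking $X=n-3-n/\log^2n$, we see that $m:=n-r+1$ is less than $1.1\,n/\log^2n$. Define $k$ by $2^{k-1}<m\leq 2^k$. Then $3k+4 \leq 5\log n$, so $(3k+4)m<n$.

For $0 \leq a<k$, choose $c_a \in [m,3m)$ of the form $2^a3^b$. Since $c_a$ is exactly divisible by $2^a$, some subset of the $c_a$ has sum $\sigma \equiv n \pmod{2^k}$. As $n-\sigma>4m$, we have $n-\sigma=2^kj$ with $j \geq 2$. Let $y$ have one cycle of each chosen length $c_a$, and $j$ cycles of length $2^k$. If $y$ is odd, replace two of the latter by one cycle of length $2^{k+1}$. Every cycle of $y$ has length at least $m$, as required.
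\end{proof}

\section{Groups of Lie type} \label{sec.Lie}

Let $S$ be a simple group of Lie type over $\ff_q$, where $q=p^f$. When $S$ is classical we work in the quasisimple matrix group $G$ with natural module $V=F^d$. Here $F=\ff_{q^2}$ in the unitary case and $F=\ff_q$ otherwise. A good pair in $G$ maps to a good pair in $S$.

Unless we say otherwise, lists of maximal subgroups in dimension at most twelve, and for ${}^2B_2$, ${}^2G_2$, $G_2$ and ${}^3D_4$, are read from \cite[Chapter 8]{BHR}. Facts about individual small groups come from \cite{Atlas}. We write $J_k$ for a unipotent Jordan block of size $k$, and call the rank of $g-1$ the {\it rank} of $g$.

\subsection{Zsigmondy primes}

A {\it Zsigmondy prime} for $(q,e)$ is a prime modulo which $q$ has order $e$. Such a prime is congruent to $1$ modulo $e$. Let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ composed of these primes.

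We write $r_e$ for a Zsigmondy prime for $(p,fe)$. By Zsigmondy's Theorem, one exists if $fe \geq 3$ and $(p,fe) \neq (2,6)$. If $q=q_0^b$, then $q_0$ has order $be$ modulo $r_e$. We use this without comment to discard subfield subgroups.

\begin{lemma} \label{large}
\begin{enumerate}
\item[(a)] If $e \geq 3$ and $\Phi_e^*(q) \leq 2e+1$, then either $q=2$ and $e \in \{3,4,6,8,10,12,18,20\}$, or $(q,e)$ is one of $(3,4)$, $(3,6)$, $(4,3)$, $(4,6)$, $(5,6)$.
\item[(b)] If $p \geq 5$ and $e \geq 8$ is even, then $\Phi^*_{fe}(p)$ has a prime power divisor greater than $2e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) goes back to Hering; see \cite[Lemma 2.1]{GM1}. If (b) fails, then $f \leq 2$ and $\Phi_{fe}^*(p) \leq (e+1)(2e+1)$. Let $\ell$ be the largest prime dividing $e$. Then
$$
\Phi^*_{fe}(p) \geq \Phi_{fe}(p)/\ell>4^{\varphi(fe)}/\ell .
$$
The right side exceeds $(e+1)(2e+1)$ unless $f=1$ and $e \in \{8,10,12\}$. (For $\varphi(e) \geq 12$ use $e \leq \varphi(e)^2$, and check the few smaller cases.) For these three values of $e$, the number $(e+1)(2e+1)$ is $153$, $231$, $325$. On the other hand, $\Phi_e^*(5)$ is $313$, $521$, $601$, and $\Phi_e(p)/\ell>400$ for $p \geq 7$.
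\end{proof}

\subsection{Three classification theorems}

We use Aschbacher's description of the maximal subgroups of $G$ as in \cite{KL}, and write $\mathcal S$ for the class of nongeometric subgroups. The first result is the theorem of Guralnick, Penttila, Praeger and Saxl \cite{GPPS}, in the form given in \cite[Theorem 2.2]{GM1}.

\begin{theorem} \label{gpps}
Let $e>\frac d2$, with $e \geq 5$ and $e \neq 6$. Assume that the order of $z \in G$ is a prime power that divides $\Phi_e^*(|F|)$ and exceeds $2e+1$. Then a maximal subgroup of $G$ containing $z$ is reducible, is a field extension subgroup of prime degree dividing $\gcd(d,e)$, is a subfield subgroup, or is the normalizer of a classical group on $V$.
\end{theorem}

\begin{theorem}[Guralnick and Saxl, {\cite[Theorem 7.1]{GS}}] \label{gs}
If $d \geq 11$ and $M \in \mathcal S$ contains a nontrivial unipotent element of rank at most two, then, modulo scalars, $M$ is an alternating or symmetric group acting on its fully deleted permutation module.
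\end{theorem}

The third result completes work of McLaughlin, Wagner, Zalesskii, Serezhkin and others.

\begin{theorem}[Kantor, {\cite[Theorem II]{Kantor}}; see {\cite[Theorem 1.4]{Eb}}] \label{kantor}
Let $N \leq SL_d(F)$ be irreducible and generated by transvections, where $d \geq 3$ and at least one of $p,d$ is odd. Then $N$ is conjugate to a special linear, special unitary or symplectic group of degree $d$ over a subfield of $F$, or $N$ is monomial, or $d=3$ and $N \cong 3.A_6$.
\end{theorem}

\begin{lemma} \label{transvection}
A transvection and an element of order $r$ generate $G$ invariably in each of the following cases:
\begin{enumerate}
\item $G=SL_d(q)$ with $d \geq 3$ and $df$ odd, and $r=r_d$;
\item $G=SU_d(q)$ with $d \geq 3$ odd and $(d,q) \neq (3,2)$, and $r=r_{2d}$;
\item $G=Sp_d(q)$ with $d \geq 4$ and $q$ odd, and $r=r_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have order $r$, let $t$ be a transvection, and let $N$ be the normal closure of $t$ in $\langle x,t \rangle$. Since $x$ is irreducible and $r>d$, Clifford's Theorem shows that $V$ is a homogeneous $N$-module. As $t$ has rank one, $N$ is irreducible.

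If $r$ did not divide $|N|$, then $x$ would normalize a Sylow $p$-subgroup of $N$ and stabilize its fixed space. So $r$ divides $|N|$. This excludes monomial groups, $3.A_6$, and groups over proper subfields of $F$. The only group in Theorem~\ref{kantor} that remains and lies in $G$ is $G$ itself.
\end{proof}

\subsection{Linear and unitary groups}

The groups $L_2(4)$, $L_2(5)$, $L_2(9)$ and $L_4(2)$ are alternating, and $U_4(2) \cong PSp_4(3)$. In view of Lemma~\ref{transvection}, five cases remain.

\case{The groups $L_2(q)$} If $q=p \geq 7$, the only maximal subgroups of order divisible by $p$ are the Borel subgroups. Take as orders $p$ and a prime divisor of $\frac{p+1}{2}$. If $q=8$, take $3$ and $7$. Otherwise, a maximal subgroup of order divisible by $r_2$ is dihedral of order dividing $2(q+1)$, or is $A_5$ with $p \geq 7$. Take $r_2$ together with $p$ if $p$ is odd, and together with a prime divisor of $q-1$ if $p=2$.

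\case{The groups $L_3(q)$ with $f$ even} A maximal subgroup whose order is divisible by a Zsigmondy prime for $(q,3)$ is a subfield subgroup or has type $\Gamma L_1(q^3)$, $SU_3(q^{1/2})$ or $L_2(7)$. None has order divisible by $r_2$, which is congruent to $1$ modulo $4$.

\case{The groups $L_4(q)$ and $U_4(q)$ with $q \geq 3$} Let $x$ have order $r_4$. Let $|y|$ be the largest prime power dividing $\Phi_3^*(q)$ or $\Phi_6^*(q)$, respectively. A maximal subgroup of $S$ containing conjugates of both must be $A_7$ or $L_3(4)$, and then $r_4=5$ and $|y|=7$. By Lemma~\ref{large}(a), $|y|=7$ only for $L_4(4)$, $U_4(5)$ and $U_4(3)$. In the first two groups $r_4$ is $17$ and $13$. In $U_4(3)$ take elements of orders $7$ and $9$, since none of $L_3(4)$, $U_3(3)$, $A_7$ has an element of order $9$.

\case{The groups $L_d(q)$ with $d \geq 5$ and $df$ even} A good pair in $L_6(2)$ is given in \cite[Lemma 4.2]{GSW1}. In the other groups, write $\{d-1,d\}=\{e,e'\}$ with $e$ odd, and let $x$ have order $r_{e'}$. Zsigmondy primes for $(q,e)$ are at least $2e+1$, so Lemma~\ref{large}(a) provides $z$ as in Theorem~\ref{gpps}.

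One of $x,z$ is irreducible. The prime $r_{e'}$ does not divide the order of a subfield subgroup or a unitary subgroup, and $z$ lies in no symplectic or orthogonal subgroup because $e$ is odd. A field extension subgroup can contain $z$ only if $e=d$. In that case $f$ is even, so $r_{d-1}>d$, and $r_{d-1}$ does not divide the order of such a subgroup. Thus $(x,z)$ is a good pair.

\case{The groups $U_d(q)$ with $d \geq 6$ even} Set $e=d-1$. Unless $(d,q)$ is $(6,2)$ or $(10,2)$, Lemma~\ref{large}(a) provides $z$ whose order is a prime power dividing $\Phi^*_{2fe}(p)$ and exceeding $2e+1$. By Theorem~\ref{gpps}, the only maximal overgroup of $z$ is the stabilizer of a nondegenerate $1$-space. In the two excluded groups let $z$ have order $11$ or $19$. The only further maximal overgroup is $M_{22}<U_6(2)$, by \cite[Lemma 2.6]{GM1}.

Let $x$ have Jordan type $J_2^{d/2}$. It has order $p$ and totally isotropic fixed space, so it stabilizes no nondegenerate $1$-space. Each involution of $M_{22}$ is the fourth power of an element of order eight, so has rank at most two in $SU_6(2)$, whereas $x$ has rank three there. Thus $(x,z)$ is a good pair.

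\subsection{Symplectic and orthogonal groups of small dimension} \label{lowdim}

By Lemma~\ref{transvection}, we need to consider $Sp_d(q)$ only for $q$ even. In that case every $g \in Sp_d(q)$ preserves a quadratic form $Q$ polarizing to the symplectic form $B$, by a theorem of Dye \cite{Dye}. The other such forms preserved by $g$ are $Q+B(v,\cdot)^2$ with $v \in C_V(g)$, and the Arf invariant changes by $Q(v)$. Hence
\begin{equation} \label{dye}
\begin{array}{c}
g \text{ preserves forms of only one type if and only if}\\
C_V(g) \text{ is totally singular for } Q.
\end{array}
\end{equation}
We will also use that a semisimple element of $G_2(q)$ has eigenvalues $a^{\pm1},b^{\pm1},c^{\pm1}$ with $abc=1$ on the module of dimension six or seven, apart from an extra eigenvalue $1$ in the latter case.

\case{The groups $Sp_4(q)$ with $q \geq 4$ even} The maximal subgroups of order divisible by $r_4$ are $O_4^-(q)$, $Sp_2(q^2).2$ and, for $f$ odd, ${}^2B_2(q)$. Let $\lambda$ have prime power order at least $5$ dividing $q+1$, and let $y$ have eigenvalues $\lambda^{\pm1},\lambda^{\pm2}$. By (\ref{dye}), $y$ preserves only forms of plus type. An element of $Sp_2(q^2)$ of order dividing $q+1$ has repeated eigenvalues, and $|{}^2B_2(q)|$ is prime to $q+1$. So $y$ lies in none of the three subgroups.

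\case{The groups $Sp_6(q)$ with $q \geq 8$ even} The maximal subgroups of order divisible by $r_3$ are the stabilizer of a totally isotropic $3$-space, $O_6^+(q)$, $G_2(q)$, $Sp_2(q^3).3$ and, for $f$ even, $Sp_6(q^{1/2})$. Let $\lambda$ have prime power order at least $7$ dividing $q+1$, and let $y$ have eigenvalues $\lambda^{\pm1},\lambda^{\pm1},\lambda^{\pm3}$.

Then $y$ has no invariant subspace of odd dimension, preserves only forms of minus type, and does not lie in $G_2(q)$. The eigenvalues of an element of odd order in $Sp_2(q^3).3$ either have equal multiplicities or are permuted by multiplication by a cube root of unity, and neither holds for $y$. Finally, if $q=q_0^2$ then $\lambda^{q_0} \neq \lambda^{\pm1}$, so $y \notin Sp_6(q_0)$.

\case{The groups $\Omega_7(q)$ with $q \geq 5$ odd} A maximal subgroup of order divisible by $r_6$ is the stabilizer of a $6$-space of minus type, $G_2(q)$, or, when $r_6=7$, one of $2^6{:}A_7$, $2^6{:}S_7$, $Sp_6(2)$. For $r_3$ the list is the same with plus type in place of minus type, except that we must add the stabilizer of a totally singular $3$-space and $SO_7(q^{1/2})$.

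Suppose that a prime $s \geq 5$ divides $q-\epsilon$, where $\epsilon=\pm1$. Let $y$ have eigenvalues $1,\lambda^{\pm1},\lambda^{\pm1},\lambda^{\pm1}$ with $\lambda$ of order $s$. Let $x$ have order $r_6$ if $\epsilon=1$, and order $r_3$ if $\epsilon=-1$. The only $y$-invariant $6$-space has type $\epsilon$, and $y \notin G_2(q)$. The groups $2^6{:}S_7$ and $Sp_6(2)$ are reductions of groups of integer matrices, so their elements of order $s$ have at least four distinct nontrivial eigenvalues, whereas $y$ has two. If $\epsilon=-1$, then $y$ stabilizes no totally singular $3$-space, and $y \notin SO_7(q^{1/2})$ as in the previous case. So $(x,y)$ is a good pair.

If there is no such $s$, then $\frac{q-1}{2}$ and $\frac{q+1}{2}$ are consecutive integers with no prime divisor above $3$, so $q \in \{5,7,17\}$. Here $r_3$ is $31$, $19$, $307$, respectively. Let $y$ have order $9$, $4$, $9$ in a cyclic torus of order $\frac{q^3+1}{2}$ in $\Omega_6^-(q)$. Its nontrivial eigenvalues are $\mu^{\pm1},\mu^{\pm q},\mu^{\pm q^2}$ with $|\mu|=|y|$, and $1 \pm q \pm q^2 \not\equiv 0 \pmod{|y|}$. So $y$ lies in none of the subgroups listed for $r_3$.

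\case{The groups $\Omega_8^-(q)$ and $\Omega_{10}^\pm(q)$} Let $x$ have order $r_8$. In $\Omega_8^-(q)$ the only maximal overgroup of $x$ is $\Omega_4^-(q^2).2$, and we let $|y|$ be a Zsigmondy prime for $(q,3)$. In $\Omega_{10}^\pm(q)$ a maximal overgroup of $x$ stabilizes a subspace of dimension one or two, or has type $O_5(q^2)$. Let $|y|$ be a Zsigmondy prime for $(q,5)$ in plus type and for $(q,10)$ in minus type. Then $y$ lies in none of these overgroups.

\case{The groups $P\Omega_8^+(q)$ with $q \geq 3$} We work in the spin group. Let $V_1,V_2,V_3$ be its three $8$-dimensional modules, which are permuted by triality. By Kleidman's classification \cite{Kleidman}, a maximal subgroup of order divisible by $r_6$ either stabilizes a subspace of dimension one or two in some $V_i$, or is of type $U_3(q)$, $2^6{:}A_8$, $2^6{:}S_8$ or $\Omega_8^+(2)$, or is $A_{10}$ or ${}^2B_2(8)$ with $q=5$.

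Let $q \geq 4$. By Lemma~\ref{large}(a), some prime power $m \geq 13$ divides $\Phi_4^*(q)$. Let $y$ have order $m$ and eigenvalues $\lambda^{\pm1},\lambda^{\pm q},\lambda^{\pm2},\lambda^{\pm2q}$ on $V_1$. Its eigenvalues on $V_2$ and $V_3$ have the form $\lambda^{(a+bq)/2}$ with $a,b \in \{\pm1,\pm3\}$. None of them is $1$, since $(a+bq)(a-bq) \equiv a^2+b^2 \not\equiv 0 \pmod m$. So all composition factors of $y$ on each $V_i$ have dimension four. Among the other listed groups, only ${}^2B_2(8)$ can have an element of order $m$. Hence $y$ forms a good pair with an element of order $r_6$ if $q \neq 5$. If $q=5$ we use order $31$ instead, as every maximal subgroup of order divisible by $31$ stabilizes a subspace of dimension one or two in some $V_i$.

Let $q=3$, and let $x$ have order $7$. Its maximal overgroups are stabilizers of anisotropic subspaces of the $V_i$, and copies of $\Omega_8^+(2)$ obtained by reducing the $E_8$ lattice modulo $3$. Let $y$ be subregular unipotent, so that it has order $9$ and type $J_5+J_3$ on each $V_i$. Its fixed spaces are totally singular, so it stabilizes no nonzero anisotropic subspace. Suppose that $w \in GL_8(\zz)$ has order $9$. As a $\langle w^3\rangle$-module, $\zz^8$ is the sum of a trivial module and three indecomposable lattices, each isomorphic with $\zz[e^{2\pi i/3}]$ or the regular lattice. So $w^3$ has rank at least three modulo $3$. Since $y^3$ has rank two, $y$ lies in no copy of $\Omega_8^+(2)$.

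\subsection{The general symplectic and orthogonal case}

The remaining classical groups appear in Table~\ref{tab:unip}, each with a unipotent element $y$ given as an orthogonal sum.

For $q$ odd, the summands are regular unipotent elements of $\Omega_5(q)$ and $\Omega_3(q)$, and long root elements of $\Omega_4^+(q)$. Rescaling the form on the $5$-space produces either type when $d$ is even.

For $q$ even we follow the notation of \cite[Chapters 6 and 7]{LS12}. Thus $V(k)$ is an element of $O_k^+(q)$ with one Jordan block, and $W(k) \in O_{2k}^+(q)$ acts as $J_k$ on each of two complementary totally singular subspaces. The summand $J_1^{d-8}$ is taken of minus type. A unipotent element of $O_d^\pm(q)$ lies in $\Omega_d^\pm(q)$ exactly when it has an even number of Jordan blocks.

\begin{table}[ht]
\caption{\label{tab:unip}Unipotent elements; the exponents $a,c,k \geq 0$ are chosen to make the dimension $d$}
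\begin{tabular}{lll}
\toprule
$G$ & Conditions & $y$\\
\midrule
$\Omega_d(q)$, $\Omega_d^\pm(q)$ & $q$ odd, $d=9$ or $d \geq 11$ & $J_5+J_3^a+J_2^{2c}$\\
$\Omega_d^-(q)$ & $q$ even, $d \geq 12$ & $V(6)+V(2)+J_1^{d-8}$\\
$\Omega_d^+(q)$ & $q$ even, $d=12$ & $V(8)+V(4)$\\
 & $q$ even, $d=14,18,\ldots$ & $V(6)+V(4)+W(2)^k$\\
 & $q$ even, $d=16,20,\ldots$ & $V(6)+V(4)+W(3)+W(2)^k$\\
$Sp_d(q)$ & $q$ even, $d=8$ & $V(4)+W(2)$\\
 & $q$ even, $d=10,14,\ldots$ & $V(6)+W(2)^k$\\
 & $q$ even, $d=12,16,\ldots$ & $V(6)+W(3)+W(2)^k$\\
\bottomrule
\end{tabular}
\end{table}

Except in the second row, $C_V(y)$ is totally singular. For $q$ odd this holds because there is no block $J_1$. For $q$ even it is clear for $W(2)$. In the other summands a fixed vector has the form $v=(y-1)w$ with $w$ in the image of $y-1$, and then $Q(v)=B(v,w)=0$.

Let $e=d-2$ for $\Omega_d^+(q)$, let $e=d-1$ for $d$ odd, and let $e=d$ otherwise. If $p \geq 5$, then $y$ has order $p$, and we let $z$ have a prime power order provided by Lemma~\ref{large}(b). If $p \leq 3$, we let $z$ have order $r_e$, choosing $r_e$ as large as possible. We claim that $(y,z)$ is a good pair. Assume for contradiction that a maximal subgroup $M$ contains $y$ and a conjugate of $z$.

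\begin{lemma} \label{reduction}
The subgroup $M$ is reducible, is $O_d^-(q)<Sp_d(q)$, or is a field extension subgroup of prime degree dividing $\gcd(d,e)$.
\end{lemma}

\begin{proof}
This follows from Theorem~\ref{gpps} if $|z|>2e+1$, and in particular if $p \geq 5$. So let $p \leq 3$.

Suppose that $G$ is $\Omega_9(q)$, or that $q$ is even and $G$ is one of $Sp_8(q)$, $Sp_{10}(q)$, $\Omega_{12}^+(q)$. If $q>2$, then $r_e>2e+1$. Indeed, this is automatic for $f \geq 3$, while $r_8$ is $41$, $193$, $257$ for $q=3,9,4$ and $r_{10}=41$ for $q=4$. If $q=2$, the only further possibility is $L_2(17)<Sp_8(2)$, by \cite[Lemmas 2.8 and 2.9]{GM1}. An irreducible element of order $17$ in $L_2(17)$ is a product of two involutions, and all involutions are conjugate, so they have rank four. As $y^2$ has rank two, $M \neq L_2(17)$.

In all other cases $d \geq 11$, the element $y$ has order $8$ or $9$, and a power $t$ of $y$ has order $p$ and rank two. By Aschbacher's theorem and a comparison of orders (see \cite[Proposition 4.1]{King}), the possibilities not named in the lemma are that $M \in \mathcal S$, or that $q$ is odd and $M$ is monomial or normalizes an extraspecial $2$-group $E$.

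In the last case, $[t,g]$ is a noncentral element of $E$ for some $g \in E$. Such an element has rank at least $\frac d2$, but $[t,g]$ has rank at most four. In the other two cases, by Theorem~\ref{gs}, $y$ comes from a permutation of order $8$ or $9$. So $t$ comes from a product of at least four transpositions or at least three $3$-cycles. Passing from a permutation module to its fully deleted module lowers rank by at most two, and does not lower the rank of a product of four transpositions that has a fixed point. Hence $t$ has rank at least three, a contradiction.
\end{proof}

If $M$ is reducible, then $e<d$ and $M$ stabilizes a nonzero subspace of the fixed space of a conjugate of $z$. This subspace is anisotropic and contains a nonzero vector fixed by $y$, which is impossible. The case $M=O_d^-(q)$ is excluded by (\ref{dye}).

So $M$ preserves an $\ff_{q^b}$-structure on $V$, with $b$ prime. The largest Jordan block of $y$ has multiplicity one, so $y$ is not $\ff_{q^b}$-linear. Therefore $b=p$, and $y$ permutes cyclically the $p$ Galois twists into which $V \otimes_{\ff_q} \ff_{q^p}$ splits. This module is then induced from $\langle y^p \rangle$, so every Jordan block of $y$ has size divisible by $p$.

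By Table~\ref{tab:unip}, $q$ is even and $G$ is symplectic or of plus type. These groups have no maximal field extension subgroup of degree two when $d \equiv 2 \pmod 4$. We are left with two cases.

\case{The case $G=Sp_8(q)$ and $M=Sp_4(q^2).2$} Write $B=\Tr \circ \beta$, where $\beta$ is the symplectic form over $\ff_{q^2}$. Taking traces is a type-preserving bijection from the quadratic forms polarizing to $\beta$ onto those polarizing to $B$. So the $y$-invariant form $Q$ of plus type is $\Tr \circ \widetilde Q$ for a unique $\widetilde Q$, and $y$ permutes the maximal totally singular subspaces for $\widetilde Q$. Any such subspace $U$ is also maximal totally singular for $Q$, and $U \cap yU$ has even codimension in $U$ over $\ff_q$. Hence $y \in \Omega_8^+(q)$. But $y$ has three Jordan blocks.

\case{The case $G=\Omega_{12}^+(q)$ and $M=GU_6(q).2$} We use a standard calculation with bilinear forms. Let $h$ be the hermitian form, so that $h(yv,yw)=\overline{h(v,w)}$. Then $\beta(v,w)=h(v,yw)$ is a nondegenerate $\ff_{q^2}$-bilinear form, preserved by $y^2$, and $\beta(w,v)=\beta(y^2v,w)$. With $N=y^2-1$ we get $\beta(Nv,v)=0$ for all $v$. Replacing $v$ by $Nv$ and using $N^4=0$, we find that $\beta(N^3v,v)=0$ for all $v$. So $(v,w) \mapsto \beta(N^3v,w)$ is alternating, and $N^3$ has even rank over $\ff_{q^2}$. But $N^3=(y-1)^6$ has rank two over $\ff_q$, and so has rank one over $\ff_{q^2}$.

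\medskip
This proves Proposition~\ref{Lietype} for classical groups.

\subsection{Exceptional groups}

The groups $G_2(2)' \cong U_3(3)$ and ${}^2G_2(3)' \cong L_2(8)$ have been treated. For each group in Table~\ref{tab:exc}, the last column contains all maximal subgroups of order divisible by $|x|$, and none of these has an element of order $|y|$. We use \cite{Malle} for ${}^2F_4(q)$, and \cite{Craven} for $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$.

\begin{table}[ht]
\caption{\label{tab:exc}Good pairs in exceptional groups; $T$ is a cyclic torus}
\begin{tabular}{llll}
\toprule
$S$ & $|x|$ & $|y|$ & Possible overgroups of $x$\\
\midrule
${}^2B_2(q)$ & $r_4$ & a prime dividing $q-1$ & $T.4$\\
${}^2G_2(q)$, $q>3$ & $r_6$ & $9$ & $T.6$\\
$G_2(3)$ & $13$ & $9$ & $L_3(3).2$, $L_2(13)$\\
${}^3D_4(q)$ & $r_{12}$ & $3$ & $T.4$\\
${}^2F_4(2)'$ & $13$ & $16$ & $L_3(3).2$, $L_2(25)$\\
${}^2F_4(q)$, $q>2$ & $r_{12}$ & $5$ & $T.12$\\
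$F_4(q)$ & $r_{12}$ & $r_8$ & ${}^3D_4(q).3$, ${}^2F_4(q)$,\\
 & & & $\{2,3,5,7,13\}$-groups\\
$E_6(q)$ & $r_9$ & $r_{12}$ & $L_3(q^3).3$, ${}^2E_6(q^{1/2})$,\\
 & & & $L_2(19)$, $J_3$ (up to type)\\
${}^2E_6(q)$ & $r_{18}$ & $r_{12}$ & $U_3(q^3).3$, $L_2(19)$ (up to type)\\
\bottomrule
\end{tabular}
\end{table}

\case{The groups $G_2(q)$ with $q \geq 4$} Let $q \geq 5$, let $x$ have order $r_6$, and let $|y|$ be the largest prime power dividing $\Phi_3^*(q)$. The only maximal subgroup that can contain conjugates of both is $L_2(13)$, and then $\{|x|,|y|\}=\{7,13\}$. In this case $\Phi_3^*(q)$ divides $91$, so $q \in \{9,16\}$. But there $r_6$ is $73$ or $241$.

In $G_2(4)$ let $x$ have order $13$, and let $y$ generate the center of $SL_3(4)$. The maximal overgroups of $x$ are $U_3(4).2$ and $L_2(13)$. In either group, an element of order three normalizes a subgroup of order $13$ and permutes its eigenspaces on the $6$-dimensional module in two $3$-cycles. It therefore fixes a nonzero vector, while $y$ does not.

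\case{The groups $E_7(q)$ and $E_8(q)$} Let $(e,e')$ be $(18,14)$ or $(30,24)$, respectively. We show that no maximal subgroup $M$ has order divisible by $r_er_{e'}$. By \cite[Theorem 8]{LS03}, one of the following holds if $M$ is not a subfield subgroup.
\begin{enumerate}
\item $M$ arises from a closed subgroup of positive dimension. By the lists in \cite{LSS,LS03}, if $r_e$ divides $|M|$ then $M$ has type $({}^2E_6(q) \times (q+1)).2$ or $\Phi_{30}(q).30$, respectively. Neither has order divisible by $r_{e'}$.
\item $S=E_8(q)$ and $M$ is $2^{5+10}.SL_5(2)$, $5^3.SL_3(5)$ or $(A_5 \times A_6).2^2$. These are excluded because $r_{24} \geq 73$.
\item $M$ is almost simple, with socle not of Lie type in characteristic $p$. The possible socles are listed in \cite{LS99}. Their orders involve no prime above $61$, which settles $E_8(q)$. For $E_7(q)$, only $L_2(29)$ and $Ru$ involve a prime congruent to $1$ modulo $14$, and neither involves a prime congruent to $1$ modulo $18$.
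\item $M$ is almost simple, with socle $M_0$ of Lie type over $\ff_{p^a}$ and of untwisted rank at most three or four, respectively. Moreover, either $p^a \leq 16$, or $M_0$ has type $A_1$, ${}^2B_2$ or ${}^2G_2$ and $p^a \leq 2624$.
\end{enumerate}
In case (4) we have $a \leq 11$, so both primes must divide $|M_0|$. Then the order polynomial of $M_0$ has cyclotomic factors $\Phi_i,\Phi_{i'}$ with $e \mid ai$ and $e' \mid ai'$. For $E_7(q)$ we have $i,i' \in \{1,2,3,4,6\}$, giving $21 \mid a$, which is impossible. For $E_8(q)$, if $5 \mid a$ then $a \in \{5,10\}$ and $i' \in \{1,2,4,6\}$, so $24 \nmid ai'$. If $5 \nmid a$, then $i \in \{5,10\}$ and $3 \mid a$, so $M_0$ is $L_5(8)$ or $U_5(8)$. Again $24 \nmid ai'$.

\medskip
The proof of Proposition~\ref{Lietype} is complete.

\section{Four small groups} \label{sec.small}

We prove Proposition~\ref{small}. Recall that a unipotent element lies in a conjugate of every parabolic subgroup, and that an element which is not semisimple lies in some proper parabolic subgroup.

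\subsection{The groups $Sp_6(2)$ and $Sp_6(4)$}

In $Sp_6(2)$, the maximal subgroups of order divisible by $7$ are $O_6^+(2)$, $G_2(2)$, $Sp_2(8).3$ and the stabilizer of a totally isotropic $3$-space. Let $y$ be the orthogonal sum of $V(4)$ and an element of order three in $O_2^-(2)$. It has order $12$, stabilizes no totally isotropic $3$-space, and preserves only forms of minus type.

In $Sp_6(4)$, the maximal subgroups of order divisible by $13$ are $O_6^-(4)$, $G_2(4)$ and $Sp_2(64).3$. Let $y$ have eigenvalues $\lambda^{\pm1},\lambda^{\pm2},\omega^{\pm1}$, where $|\lambda|=5$ and $|\omega|=3$. It has order $15$ and preserves only forms of plus type.

In both cases a power of $y$ has order three and rank two, while $G_2(q)$ and $Sp_2(q^3).3$ contain no such element. This gives the asserted generating pairs.

Now assume that $Sp_6(q)$ has a good pair, with $q \in \{2,4\}$. As in \cite{GSW3}, Dye's theorem shows that one member preserves only forms of plus type and the other only forms of minus type. By (\ref{dye}), a semisimple member has no nonzero fixed vector. A unipotent member has no block $J_1$ and no summand $V(2)$, so has type $J_6$ or $J_3^2$.

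If one member is unipotent, then the other has prime order and lies in no proper parabolic subgroup. This forces $q=4$ and that order to be $13$, so the unipotent member preserves a form of plus type. Each of the two Jordan types contains just one class of such elements (see \cite[Theorem 7.3]{LS12}). Both classes meet $SL_3(4).2<G_2(4)$, in elements of orders eight and four. Since $13$ divides $|G_2(4)|$, we have a contradiction.

So both members are semisimple without fixed vectors. For $q=2$ they have order $3$, $7$ or $9$, and each is conjugate into $Sp_2(8)$. For $q=4$ the member of plus type has order $3$, $7$ or $9$, and the other has order $5$ or $13$. All these elements are conjugate into $Sp_2(64)$, except those of order five with eigenvalues $\lambda^{\pm1},\lambda^{\pm1},\lambda^{\pm2}$. These are conjugate into $G_2(4)$, as are the elements of orders $3$ and $7$. They are also conjugate into $Sp_2(4) \wr S_3$, as are the elements of order $9$. So there is no good pair.

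\subsection{The group $\Omega_7(3)$}

The maximal subgroups of order divisible by $13$ are $G_2(3)$, $L_4(3).2$ and $3^{3+3}{:}L_3(3)$. None has an element of order $14$, while $\Omega_7(3)$ does.

Assume that there is a good pair. There are three orbits of $1$-spaces: the singular ones, and those whose perpendicular space has plus or minus type. The two members cannot stabilize $1$-spaces from the same orbit. Note that a nondegenerate subspace of dimension at least two contains both kinds of nonsingular $1$-spaces.

Suppose that one member $u$ is unipotent, so that the other lies in no proper parabolic subgroup. A $2$-element lying in none would have eigenvalues among $\pm1,\pm i$, with total multiplicity at most five. Elements of orders $5$ and $13$ lie in parabolic subgroups. So the other member has order seven, and stabilizes a $1$-space of minus type. Hence $u$ has type $J_7$, $J_3+J_2^2$, or $J_3^2+J_1$ with the last block of plus type. Each of these is a single class of $SO_7(3)$. They meet $G_2(3)$ in regular unipotent elements, short root elements, and regular unipotent elements of $SL_3(3)$, respectively. So $u$ lies in a copy of $G_2(3)$, whose order is divisible by seven. This is a contradiction.

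So both members are semisimple. Each fixes a nonsingular vector, so neither has an eigenspace for $\pm1$ of dimension greater than one. They therefore act without eigenvalues $\pm1$ on $6$-spaces of opposite types. The member of plus type has order $13$. The other has order $7$, or has characteristic polynomial $(X^2+1)^3$ or $(X^2+1)(X^4+1)$ on its $6$-space. The first polynomial gives nontrivial spinor norm. The second determines a class of $SO_7(3)$ that meets $SU_3(3)<G_2(3)$. So some copy of $G_2(3)$ contains conjugates of both members, again a contradiction.

\subsection{The group $\Omega_8^+(2)$}

Let $V_1,V_2,V_3$ be as in Section~\ref{lowdim}. We write $k^\pm$ for a nondegenerate $k$-space of the indicated type. Up to triality, the nontrivial semisimple classes and their fixed spaces are as follows, in the notation of \cite{Atlas}.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
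 & $3A$ & $3D$ & $3E$ & $5A$ & $7A$ & $9A$ & $15A$\\
\midrule
$V_1$ & $6^-$ & $2^-$ & $4^+$ & $4^-$ & $2^+$ & $2^-$ & $2^+$\\
$V_2$, $V_3$ & $0$ & $2^-$ & $4^+$ & $0$ & $2^+$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
In particular, every element fixes a nonzero vector in some $V_i$. Elements of class $3D$ stabilize a totally singular $2$-space, so every element of order other than $9$ lies in a proper parabolic subgroup. The stabilizer $U_i \cong (3 \times U_4(2)){:}2$ of a $2^-$-space in $V_i$ contains a Sylow $3$-subgroup. The stabilizer $D_i \cong (A_5 \times A_5){:}2^2$ of a decomposition $V_i=4^- \perp 4^-$ contains a Sylow $5$-subgroup.

Assume that $x$ has prime order and generates invariably with $y$. Let $s$ and $u$ be the semisimple and unipotent parts of $y$. An element of order seven fixes both singular and nonsingular vectors in every $V_i$, so neither $x$ nor $y$ has order seven.

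\case{The case $|x|=2$} Here $y$ has order $9$, so lies in a conjugate of each $U_i$. Up to triality, $x$ either acts trivially on a nondegenerate $4$-space of $V_1$, or is a product of four transvections in $O_2^-(2)^4$. In both cases $x$ stabilizes a $2^-$-space, a contradiction.

\case{The case $|x|=3$} Here $y$ stabilizes no $2^-$-space in any $V_i$. If $s$ is, up to triality, in class $3A$, $3D$, $9A$ or $15A$, then such a space arises as the fixed space or commutator space of a power of $s$. If $|s|=5$, then $u$ induces an element of $\Omega_4^-(2) \cong A_5$ on the fixed $4^-$-space of $s$, and every $2$-element of that group stabilizes a $2^-$-space. If $|s|=7$, then $y=s$.

So $s=1$ or $s \in 3E$. In the latter case $y$ induces a $2$-element of $\Omega_4^+(2)$ on the fixed space of $s$ in each $V_i$. It therefore fixes a singular vector and stabilizes a totally singular $2$-space there. In both cases $y$ lies in a conjugate of each of the four maximal parabolic subgroups. As $x$ lies in one of them, we have a contradiction.

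\case{The case $|x|=5$} We may assume that $x \in 5A$, so $x$ fixes a $4^-$-space of $V_1$ pointwise. Then $y$ fixes no nonzero vector in $V_1$ and stabilizes no $2^-$-space in $V_1$. An element of order nine does stabilize such a space, and it is the only one, so $|s| \neq 9$. Hence, after interchanging $V_2$ and $V_3$ if necessary, $s$ is the image of an element of $3A$, $5A$ or $15A$ under a triality taking $V_1$ to $V_2$. If $5$ divides $|s|$, then $y$ stabilizes a $4^-$-space in $V_2$.

If $|s|=3$, then $u \in SU_4(2) \cong \Omega_6^-(2)$. On the unitary space $V_1$ it has no block $J_1$, since that would give a $y$-invariant $2^-$-space. So it has type $J_4$ or $J_2^2$ there. In $\Omega_6^-(2)$, these two classes consist of the elements of type $J_4+J_2$ and the products of two commuting transvections. Both classes meet $O_4^-(2) \times O_2^+(2)$. Thus $y$ stabilizes the sum of $[V_2,s]$ and a perpendicular $2^+$-space, and this is again a $4^-$-space.

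In every case $y$ lies in a conjugate of $D_2$, and so does $x$. This contradiction proves Proposition~\ref{small}, and with it Theorems~\ref{main1} and~\ref{main2}.

\section{Final Comments} \label{sec.final}

The natural completion of Theorem~\ref{main2} is the statement that every nonabelian finite simple group other than the five listed there has a good pair. Only the alternating groups are in doubt, and for them Proposition~\ref{alternating} misses this statement by one prime.

The obstacle is arithmetic. If a $p$-element and an $r$-element generate $A_n$ invariably, then every binomial coefficient $\binom nk$ with $0<k<n$ is divisible by $p$ or $r$. Whether two such primes exist for every $n$ is an open question of Shareshian and Woodroofe \cite{SW}. A good pair in every $A_n$ would settle it, and would also answer the question in \cite[Section 6]{GSW1} on invariable generation by a Sylow subgroup and an element of prime order.

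Finally, in each generating pair constructed above, one of the two elements enters the argument only through its order. These pairs therefore still generate when their members are replaced by images under two arbitrary automorphisms.

\end{document}
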